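# The maximum likelihood threshold of every graph, up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross and Sullivant proved that a graph which is independent in the $(n-1)$-dimensional rigidity matroid has maximum likelihood threshold at most $n$. The resulting bound, the generic completion rank, can be quadratically too large. We weaken their hypothesis and obtain a bound $\mu(G)$, computable in randomized polynomial time, with $\operatorname{mlt}(G)\le\mu(G)\le 14(\operatorname{mlt}(G)+1)$ for every graph. We also describe the threshold combinatorially up to a constant factor, and show that the largest generic completion rank of a graph with threshold at most $k$ is $k^2/4+O(k)$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. Its *maximum likelihood threshold* $\operatorname{mlt}(G)$ is the least $n$ such that, for almost every $P\in\mathbb R^{V\times n}$, some positive definite matrix agrees with $PP^T$ on the diagonal and on $E$. It is the number of samples needed for the maximum likelihood estimate in the Gaussian graphical model of $G$ to exist almost surely.

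### Previous results

The *generic completion rank* $\operatorname{gcr}(G)$ is the least $n$ such that $E$ is independent in the generic $(n-1)$-dimensional rigidity matroid. The main theorem of Gross and Sullivant [8], building on Uhler [12], is
$$\operatorname{mlt}(G)\le \operatorname{gcr}(G).$$
This remains the standard general upper bound; see the 2026 survey [1].

Blekherman and Sinn [4] showed that it can be far from tight. For $2\le a\le b$,
$$\operatorname{gcr}(K_{a,b})\in\{a,a+1\},\qquad \operatorname{mlt}(K_{a,b})=\min\Big\{a+1,\ \min\{n:\tbinom{n+1}2\ge a+b\}\Big\}.\tag{1}$$
They asked whether gcr is bounded by a function of mlt.

Bernstein, Dewar, Gortler, Nixon, Sitharam and Theran [2] characterized mlt by the absence of positive semidefinite stresses on all generic frameworks. No efficient test of that condition is known. They proved $\operatorname{mlt}=\operatorname{gcr}$ for several classes, including graphs with $\operatorname{gcr}\le4$ and graphs with at most nine vertices [2, 3].

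They also proved that a minimally rigid graph in $\mathbb R^d$ with more than $d$ vertices has threshold $d+1$. Let $\rho(G)$ be the largest $n$ such that $G$ has a subgraph on at least $n$ vertices that is generically rigid in $\mathbb R^{n-1}$. Since mlt is monotone under taking subgraphs,
$$\rho(G)\le\operatorname{mlt}(G).\tag{2}$$

Villányi [13] proved that $d(d+1)$-connected graphs are globally rigid in $\mathbb R^d$. With (2) and Mader's theorem on highly connected subgraphs [10], this gives $\operatorname{gcr}=O(\operatorname{mlt}^2)$. Rigidity results in dimension proportional to the degree are known for special classes, such as random graphs and expanders [9, 11]. To my knowledge, no efficiently computable or combinatorial parameter was known to be within a constant factor of mlt on all graphs.

### New results

A real matrix is *generic* if its entries are algebraically independent over $\mathbb Q$. A *stress* of $G$ at $P\in\mathbb R^{V\times n}$ is a symmetric matrix $\Omega$, supported on the diagonal and on $E$, with $\Omega P=0$. Gross and Sullivant's hypothesis says that all stresses at a generic $P$ are zero. We replace it by the following condition.

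> $(*_n)$ Every nonempty induced subgraph $H$ of $G$ has a vertex $v$ such that $\Omega_{vv}=0$ for all stresses $\Omega$ of $H$ at a generic $P\in\mathbb R^{V(H)\times n}$.

Let $\mu(G)$ be the least $n\geq 1$ for which $(*_n)$ holds.

**Theorem 1.** *If $(*_n)$ holds, then $\operatorname{mlt}(G)\le n$. Moreover, for every graph $G$,*
$$\rho(G)\le\operatorname{mlt}(G)\le\mu(G)\le\min\{\operatorname{gcr}(G),\,14(\rho(G)+1)\}.$$
*In particular $\mu(G)\le14(\operatorname{mlt}(G)+1)$. The number $\mu(G)$ is computable in randomized polynomial time.*

So $\mu$ is never worse than the Gross–Sullivant bound and, unlike it, always has the correct order. It is also exact on all complete bipartite graphs (Section 2). The main work is the inequality $\mu\le14(\rho+1)$.

The next theorem is an asymptotically sharp converse to the Gross–Sullivant theorem. Let $\operatorname{dg}(G)$ be the degeneracy of $G$, the largest minimum degree of a subgraph.

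**Theorem 2.** *For every graph $G$,*
$$\operatorname{gcr}(G)\le\operatorname{dg}(G)+1\le\tfrac14(\operatorname{mlt}(G)+24)^2.$$
*Consequently $\max\{\operatorname{gcr}(G):\operatorname{mlt}(G)\le k\}=k^2/4+O(k)$.*

For the combinatorial description we need one definition.

**Definition.** Let $\Delta,h$ be positive integers. A *$(\Delta,h)$-piece* of a graph $H$ is a triple $(X,Z,F)$, where $X\neq\emptyset$ and $Z$ are disjoint vertex sets and $F$ is a set of edges of $H-Z$, such that:

- $X$ is a union of bipartite connected components of $H-Z-F$;
- every vertex lies on fewer than $\Delta$ edges of $F$;
- $\Delta|Z|+|F|+|X|\le\Delta h$.

Let $t(G)$ be the least $t$ such that every nonempty induced subgraph of $G$ has a $(t,t)$-piece.

**Theorem 3.** *For every graph $G$, $\ t(G)/14-1\le\operatorname{mlt}(G)\le3\,t(G)$.*

All three theorems rest on the following statement. It says that small, nearly detached bipartite subgraphs are the only obstruction to finding a rigid subgraph in dimension proportional to the degree.

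**Theorem 4.** *Let $n\ge2$, and let $H$ have minimum degree at least $14n$. If $\rho(H)<n$, then $H$ has a $(3n,8n)$-piece $(X,Z,F)$ with $|X|<\binom{n+1}2$.*

The proof borrows the shared stress kernel from Gortler, Healy and Thurston [7], a differentiation argument from Connelly [6], random vertex orderings from Villányi [13], and an inequality from Whiteley [14]. The main new tool is Lemma 8, which compares stress kernels in consecutive dimensions.

## 2. Preliminaries and the upper bound

The rows of $P$, written as column vectors, are $p_v$. The closed neighbourhood of $v$ is $N[v]$.

We will need auxiliary graphs in which loops are optional; we call them *patterns*. A simple graph is always regarded as the pattern with a loop at every vertex. For a pattern $\Gamma$ on $V$, let $L$ be the space of symmetric matrices supported on its edges and loops. The space of stresses is
$$S(P)=\{\Omega\in L:\Omega P=0\}.$$
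A *flex* at $P\in\mathbb R^{V\times n}$ is a family of vectors $f_v\in\mathbb R^n$ with $p_u\cdot f_v+f_u\cdot p_v=0$ for every edge or loop $uv$. It is *trivial* if $f_v=Mp_v$ for all $v$, for a single skew-symmetric matrix $M$.

For a simple graph and generic $P$, the matroid isomorphism in [8, Section 2] gives two facts:

- $S(P)=0$ if and only if $E$ is independent in the $(n-1)$-dimensional rigidity matroid.
- If $|V|\ge n$, the graph is generically rigid in $\mathbb R^{n-1}$ if and only if every flex is trivial.

The first fact gives $\mu\le\operatorname{gcr}$. Also, any $n$ rows of a generic $P$ are linearly independent, so
$$|N[v]|\le n\quad\Longrightarrow\quad\text{row $v$ of every stress is zero.}\tag{3}$$
By induction, $\operatorname{gcr}\le\operatorname{dg}+1$.

**Proof that $(*_n)$ implies $\operatorname{mlt}(G)\le n$.** Almost every $P$ is generic. Suppose that $P$ is generic and the affine space $PP^T+L^\perp$ contains no positive definite matrix. By separation, there is a nonzero positive semidefinite $\Omega\in L$ with $\operatorname{tr}(\Omega PP^T)\le0$. Hence $\Omega P=0$.

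Put $U=\{v:\Omega_{vv}>0\}$, which is nonempty. Semidefiniteness forces $\Omega$ to vanish outside $U\times U$. So $G[U]$ has a stress with no zero diagonal entry, contrary to $(*_n)$. ∎

**Computing $\mu$.** Fix $n\le|V|$. Repeatedly delete a vertex $v$ such that $\Omega_{vv}=0$ for all generic stresses of the current graph. If $(*_n)$ holds, all vertices get deleted. If a subgraph $H$ violates $(*_n)$, no vertex of $H$ is ever deleted, because stresses of $H$ extend by zero.

A vertex $v$ can be deleted exactly when removing the coordinate $\Omega_{vv}$ lowers the rank of the linear map $\Omega\mapsto\Omega P$. The matrix of this map has entries linear in $P$. By the Schwartz–Zippel lemma, random integer substitution computes the polynomially many ranks required in polynomial time, with small error probability.

**Bipartite graphs.** Suppose $G$ is bipartite with at most $\binom{n+1}2$ vertices. Let $\sigma$ be the diagonal matrix equal to $1$ on one side and $-1$ on the other. For a stress $\Omega$ at a generic $P$,
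$$0=P^T(\sigma\Omega+\Omega\sigma)P=2\sum_v\sigma_v\Omega_{vv}\,p_vp_v^T.$$
The matrices $p_vp_v^T$ are linearly independent, so $\Omega$ has zero diagonal. This observation goes back to Bolker and Roth [5]. Thus $\mu(G)\le n$. With (1) and $\mu\le\operatorname{gcr}$, we get $\mu(K_{a,b})=\operatorname{mlt}(K_{a,b})$.

We will use the following standard fact twice.

**Lemma 5.** *Let $T(P)$ be a matrix whose entries are polynomials over $\mathbb Q$ in the entries of $P$. If $P$ is generic, $\omega^TT(P)=0$ and $T(P)z=0$, then $\omega^T\,dT_P(Q)\,z=0$ for every direction $Q$.*

*Proof.* The rank of $T$ is constant near $P$. So $z$ extends to a smooth curve $z(t)$ with $T(P+tQ)z(t)=0$. Differentiate at $t=0$ and multiply by $\omega^T$. ∎

## 3. Pieces force zero diagonal entries

**Lemma 6.** *Let $\Delta,h$ be positive integers. Let $\omega$ be a real symmetric $V\times V$ matrix with at most $\Delta$ nonzero entries in each row, and at most $\Delta h$ nonzero entries on or above the diagonal. Let $P\in\mathbb R^{V\times\ell}$ be generic, with $\ell\ge2\Delta+h$. If $P^T\omega P=0$, then $\omega=0$.*

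*Proof.* Suppose $\omega$ has rank $g\ge1$, and put $j=\min(g,h)$. There is a $g$-element set $I$ with $\omega_{I,I}$ invertible, and then $\omega=\omega_{V,I}\,\omega_{I,I}^{-1}\,\omega_{I,V}$. So the field $\mathbb Q(\omega)$ is generated by at most $g\Delta$ entries. It is also generated by at most $h\Delta$ entries. Its transcendence degree is therefore at most $j\Delta$.

The variety $\mathcal V=\{Q\in\mathbb C^{V\times\ell}:Q^T\omega Q=0\}$ is defined over $\mathbb Q(\omega)$ and contains $P$. Since $P$ is generic, $\ell|V|\le j\Delta+\dim\mathcal V$. That is, $\operatorname{codim}\mathcal V\le j\Delta$.

Choose a $j$-dimensional subspace $Y\subseteq\mathbb C^V$ on which the form $\omega$ is nondegenerate. Since $\mathcal V$ is a cone, $\mathcal V\cap Y^\ell$ has codimension at most $j\Delta$ in $Y^\ell$.

On the other hand, the columns of any $Q\in\mathcal V\cap Y^\ell$ lie in a maximal totally isotropic subspace of $Y$. These subspaces have dimension $\lfloor j/2\rfloor$. They form a variety of dimension $j(j-2)/8$ for even $j$, and $(j^2-1)/8$ for odd $j$. So the codimension is at least $j\ell/2-j^2/8>j\Delta$, a contradiction. ∎

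**Lemma 7.** *Let $(X,Z,F)$ be a $(\Delta,h)$-piece of $H$. Let $\Omega$ be a stress of $H$ at a generic $P$ with $\ell\ge2\Delta+h$ columns. Then $\Omega_{vv}=0$ for all $v\in X$.*

*Proof.* Put $h'=h-|Z|\ge1$ and $\ell'=\ell-|Z|\ge2\Delta+h'$. Choose an $\ell\times\ell'$ matrix $T$ of rank $\ell'$, with entries in $\mathbb Q(p_z:z\in Z)$, such that $p_z^TT=0$ for all $z\in Z$.

Let $P'$ consist of the rows of $PT$ outside $Z$; it is generic. Let $\Omega'$ be the principal submatrix of $\Omega$ outside $Z$. Then $\Omega'P'=0$.

Let $\sigma$ be diagonal, equal to $1$ and $-1$ on the two sides of a bipartition of $X$ in $H-Z-F$, and equal to $0$ elsewhere. The matrix $\omega=\sigma\Omega'+\Omega'\sigma$ satisfies $P'^T\omega P'=0$. Its entries are $(\sigma_u+\sigma_v)\Omega_{uv}$, so it is supported on $F$ and on the diagonal positions of $X$. Lemma 6, with parameters $\Delta,h',\ell'$, gives $\omega=0$. Finally, $\omega_{vv}=\pm2\Omega_{vv}$ for $v\in X$. ∎

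## 4. Two inequalities for flexes

Fix a pattern $\Gamma$ on $V$. The *shared stress kernel* is
$$K(P)=\bigcap_{\Omega\in S(P)}\ker\Omega\subseteq\mathbb R^V.$$
It contains the column space of $P$, and it can only grow when that column space grows. For invertible diagonal $D$ we have $S(DP)=D^{-1}S(P)D^{-1}$, and hence
$$K(DP)=DK(P).\tag{4}$$

For $X\subseteq V$, let $K_X(P)$ be the coordinate projection of $K(P)$ to $\mathbb R^X$. Let $r_a(X)$ be its dimension for generic $P\in\mathbb R^{V\times a}$. Near a generic point, the spaces $S$, $K$ and $K_X$ have bases that are rational functions of $P$ over $\mathbb Q$. In particular they vary smoothly. Also, whether $K_X(P)$ contains a given coordinate vector $e_v$ does not depend on the choice of generic $P\in\mathbb R^{V\times a}$.

**Lemma 8.** *Let $X\ne\emptyset$. Suppose that $K_X(Q)$ contains no coordinate vector for generic $Q\in\mathbb R^{V\times(a+1)}$. If $r_a(X)>a$, then $r_{a+1}(X)\ge r_a(X)+2$.*

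*Proof.* Fix a generic $P\in\mathbb R^{V\times a}$, and let $\pi:\mathbb R^X\to\mathbb R^X/K_X(P)$ be the quotient map. The vectors $x\in\mathbb R^V$ for which $(P,x)$ is generic are dense. For such $x$,
$$K_X(P)\subsetneq K_X(P)+\mathbb R\,x|_X\subseteq K_X(P,x)\subsetneq\mathbb R^X.$$
The first inclusion is strict because $K_X(P)$ is a proper subspace defined over $\mathbb Q(P)$. So $\pi$ has rank at least two, and $\pi(e_v)\ne0$ for all $v\in X$.

Suppose the conclusion fails. Then the middle inclusion is an equality for all such $x$. Take any $y\in K_X(P)$, and extend it to a smooth local section $y(P')\in K_X(P')$ with $y(P)=y$.

For $\xi\in\mathbb R^a$, the columns of $P+tx\xi^T$ lie in the column space of $(P,x)$. So $y(P+tx\xi^T)\in K_X(P)+\mathbb R\,x|_X$ for small $t$. Differentiating gives
$$\pi\big(dy_P(x\xi^T)\big)\wedge\pi(x|_X)=0.$$
By density this holds for all $x\in\mathbb R^V$.

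If linear maps $A,B$ satisfy $Ax\wedge Bx=0$ for all $x$, and $\operatorname{rank}B\ge2$, then $A$ is a scalar multiple of $B$. Here the scalar is linear in $\xi$. So there is $c\in\mathbb R^a$ with
$$\pi\big(dy_P(x\xi^T)\big)=(c\cdot\xi)\,\pi(x|_X)\qquad\text{for all }x,\xi.\tag{5}$$

Now fix $v\in X$ and let $D_t=I+te_ve_v^T$, so that $D_tP=P+te_vp_v^T$. By (4), $D_t^{-1}y(D_tP)\in K_X(P)$, where $D_t$ also acts on $\mathbb R^X$. Differentiating at $t=0$ and using (5) gives
$$y_v\,\pi(e_v)=\pi\big(dy_P(e_vp_v^T)\big)=(c\cdot p_v)\,\pi(e_v).$$
Thus $y=(Pc)|_X$. As $y$ was arbitrary, $r_a(X)\le a$, a contradiction. ∎

Let $f$ be a flex of $\Gamma$ at a generic $P\in\mathbb R^{V\times n}$. For a real $n\times n$ matrix $M$ and a set $X\subseteq V$, define
$$V_M=\{v:f_v=Mp_v\},\qquad \delta(X)=\min_M|X\setminus V_M|,$$
$$\operatorname{ex}(X)=\min\{|X|-2n,\ n,\ \delta(X)\}.$$
So $\delta(X)$ measures how far $f$ is from being linear on $X$. By genericity,
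$$|V_M\cap V_{M'}|<n\quad\text{whenever }M\ne M'.\tag{6}$$

Given a linear order on $V$, let $N^-(v)$ be the set of $u\le v$ such that $uv$ is an edge or loop of $\Gamma$.

**Proposition 9.** *If $|V|\ge2n$, then for every linear order on $V$,*
$$\sum_{v\in V}\operatorname{ex}(N^-(v))\le-n(2n-1).$$

*Proof.* Let $\Phi$ be the matrix with rows $f_v^T$. Apply Lemma 5 to the linear map sending $\Phi$ to the entries of $\Phi P^T+P\Phi^T$ on $\Gamma$. Under the trace pairing its left kernel is $S(P)$. We get $\operatorname{tr}(Q^T\Omega\Phi)=0$ for all $Q$ and all $\Omega\in S(P)$. So the columns of $\Phi$ lie in $K(P)$.

Now fix a generic $Q\in\mathbb R^{V\times2n}$. We claim that for all $X\subseteq V$,
$$r_{2n}(X)\ge2n+\operatorname{ex}(X).\tag{7}$$
Let $X_0=\{v\in X:e_v\notin K_X(Q)\}$. Then $K_X(Q)=K_{X_0}(Q)\oplus\mathbb R^{X\setminus X_0}$, and $K_{X_0}(Q)$ contains no coordinate vector. If $X_0=\emptyset$, then $r_{2n}(X)=|X|$ and (7) holds.

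Otherwise $K_{X_0}(Q)$ is a proper subspace containing the restricted columns of $Q$. So $|X_0|>2n$ and $r_{2n}(X_0)\ge2n$. There are two cases.

- If $r_n(X_0)=n$, the columns of $\Phi|_{X_0}$ lie in the column space of $P|_{X_0}$. Then $X_0\subseteq V_M$ for some $M$. Hence $r_{2n}(X)\ge2n+|X\setminus X_0|\ge2n+\delta(X)$.
- If $r_n(X_0)>n$, apply Lemma 8 to $X_0$ successively for $a=n,\dots,2n-1$. Its hypothesis on coordinate vectors holds by the monotonicity of $K$. We get $r_{2n}(X)\ge3n+1$.

This proves (7).

Next let $W=K(Q)^\perp$, which contains every column of every stress at $Q$. Let $S_v\subseteq S(Q)$ consist of the stresses supported on vertices $u\le v$. Taking column $v$ maps $S_v$ into $W\cap\mathbb R^{N^-(v)}$. The kernel of this map is the preceding space in the chain of the $S_v$, or zero if $v$ is the first vertex. Therefore
$$\dim S(Q)\le\sum_v\big(|N^-(v)|-r_{2n}(N^-(v))\big)=\dim L-\sum_vr_{2n}(N^-(v)).$$

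The map $\Omega\mapsto\Omega Q$ takes values in $\{R:Q^TR\text{ is symmetric}\}$, a space of dimension $2n|V|-\binom{2n}2$. Hence
$$\sum_vr_{2n}(N^-(v))\le\dim L-\dim S(Q)\le2n|V|-n(2n-1).$$
Combine this with (7). ∎

The second inequality is a form of Whiteley's theorem on liftings of generic pictures [14]. We include a short proof. Write $z_+=\max(z,0)$.

**Lemma 10.** *Let $P\in\mathbb R^{V\times n}$ be generic and $x\in\mathbb R^V$. Let $a_1,\dots,a_k\in\mathbb R^n$ be distinct, with $k\ge2$. Then*
$$\sum_v\big(\#\{i:a_i\cdot p_v=x_v\}-1\big)_+\le n(k-1)-1.$$

*Proof.* Let $I=\{(i,v):a_i\cdot p_v=x_v\}$, and let $V'$ be the set of vertices occurring in $I$. Consider the linear system
$$\alpha_i\cdot p_v-y_v=0\qquad((i,v)\in I)$$
in unknowns $\alpha_i\in\mathbb R^n$ and $y\in\mathbb R^{V'}$. We show that its equations are independent.

If not, take a nonzero dependency $(\omega_{iv})$ of minimal support. Then $\sum_v\omega_{iv}p_v=0$ for each $i$, and $\sum_i\omega_{iv}=0$ for each $v$. Lemma 5, applied to the solution $(a,x)$, gives $\sum_i\omega_{iv}a_i=0$ for each $v$.

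The support of $\omega$ involves at least two indices $i_0\ne i_1$. Choose a linear functional $\lambda$ with $\lambda(a_{i_1}-a_{i_0})\ne0$. Then $\big(\lambda(a_i-a_{i_0})\,\omega_{iv}\big)$ is a nonzero dependency with smaller support, a contradiction.

The solution space therefore has dimension $nk+|V'|-|I|$. It contains the $n$-dimensional space of solutions with all $\alpha_i$ equal, and also $(a,x)$. So $|I|-|V'|\le nk-n-1$. ∎

## 5. Proof of Theorem 4

Throughout, $N[v]$ is the closed neighbourhood in $H$, so $|N[v]|>14n$.

### Step 1: a minimal set with small boundary

For $U\subseteq V(H)$, put
$$c(U)=\sum_{v\in U}\min\{3n,\ |N[v]\setminus U|\}.$$
Call $U$ *admissible* if $|U|>4n$ and $c(U)\le12n^2$. The set $V(H)$ is admissible. Fix an admissible $U$ of minimum size. For $v\in U$, write
$$o(v)=|N[v]\setminus U|,\qquad d(v)=|N[v]\cap U|.$$

At most $4n$ vertices of $U$ have $o(v)\ge3n$. So some vertex has $o(v)<3n$, which gives $|U|>11n$. Thus
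$$\text{more than $7n$ vertices of $U$ have }o(v)<3n.\tag{8}$$

Also
$$d(v)>3n\quad\text{for all }v\in U.\tag{9}$$
Otherwise $v$ contributes $3n$ to $c(U)$, while removing $v$ raises the other terms by at most $3n$ in total. Then $U\setminus\{v\}$ would be admissible.

### Step 2: the large linear parts of a flex

Since $\rho(H)<n$, the graph $H[U]$ has a nontrivial flex $f$ at a generic $P\in\mathbb R^{U\times n}$. For each real $n\times n$ matrix $M$, put
$$U_M=\{v\in U:f_v=Mp_v\},\qquad M^*=-M^T.$$
For $v\in U$ and $u\in N[v]\cap U_M$, the flex equation reads $(f_v-M^*p_v)\cdot p_u=0$. So for $v\in U$,
$$|N[v]\cap U_M|\ge n\quad\Longrightarrow\quad v\in U_{M^*}.\tag{10}$$

Define
$$\mathcal M=\{M:|U_M|+|U_{M^*}|>8n\}.$$
This set is closed under $*$, and it is finite by (6). Let $k=|\mathcal M|$, and let $k_0$ be the number of $M\in\mathcal M$ with $M=M^*$.

We enlarge $H[U]$ to a pattern $\Gamma$. For each $M\in\mathcal M$, add a set $R_M$ of $2n$ new vertices, and join each of them to every vertex of $U_{M^*}\cup R_{M^*}$. New loops occur exactly when $M=M^*$. Extend $P$ generically, and put $f_u=Mp_u$ for $u\in R_M$. Then $f$ is a flex of $\Gamma$.

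Order the new vertices first, one set $R_M$ at a time. After them, order $U$ uniformly at random. The new vertices contribute as follows to the sum in Proposition 9.

- If $M=M^*$, then $R_M$ contributes $\sum_{j=1}^{2n}(j-2n)=-2n^2+n$.
- If $M\ne M^*$, the earlier of $R_M,R_{M^*}$ contributes $-4n^2$, and the later contributes $0$.

Their total is $-2n^2k+nk_0$. For $v\in U$, define
$$s(v)=\min\{3n,o(v)\}+4\,\mathbb E\operatorname{ex}(N^-(v)),$$
with $N^-$ and $\operatorname{ex}$ taken in $\Gamma$. Proposition 9 and $c(U)\le12n^2$ give
$$\sum_{v\in U}s(v)\le12n^2+8n^2(k-1)+4n(1-k_0).\tag{11}$$

### Step 3: lower bounds on $s(v)$

Call $v\in U$ *covered* if $v\in U_M$ for some $M\in\mathcal M$.

**Claim A.** *If $M\in\mathcal M$ and $v\in U_M$, then $s(v)\ge\min\{3n,\ |N[v]\setminus U_{M^*}|\}$.*

Let $Y=(N[v]\cap U)\setminus U_{M^*}$, and choose $e=\min\{3n,|Y|\}$ of its elements. Let $J$ be the number of chosen elements that are $\le v$.

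The set $N^-(v)$ contains these $J$ vertices and $R_{M^*}$, so $|N^-(v)|-2n\ge J$. The equation $f_u=M^*p_u$ fails at the $J$ vertices. For any $M'\ne M^*$, the equation $f_u=M'p_u$ fails at more than $n$ vertices of $R_{M^*}$, by (6). Hence $\operatorname{ex}(N^-(v))\ge\min\{n,J\}$.

The variable $J$ is uniform on $\{0,\dots,e\}$, or on $\{1,\dots,e\}$ if $v$ itself was chosen. In either case,
$$\mathbb E\min\{n,J\}\ge\frac1{e+1}\sum_{j=0}^e\min\{n,j\}\ge\frac e4.$$
For $e\le n$, the middle expression equals $e/2$. For $n\le e\le3n$, the last inequality says $(4n-e)(e+1)\ge2n(n+1)$. This holds at both endpoints, and hence throughout by concavity.

Therefore $s(v)\ge\min\{3n,o(v)\}+\min\{3n,|Y|\}$, which proves Claim A.

**Claim B.** *If $v$ is not covered, then $s(v)\ge0$. If also $o(v)<3n$, then $s(v)\ge n$.*

Write $d=d(v)$ and $o=o(v)$. The vertex $v$ has no new neighbours, so $j=|N^-(v)|$ is uniform on $\{1,\dots,d\}$.

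No set $U_M$ contains more than $8n$ vertices of $N[v]$. Otherwise $M,M^*\in\mathcal M$, and $v$ would be covered by (10). Hence
$$\operatorname{ex}(N^-(v))\ge\min\{j-2n,\ n,\ (j-8n)_+\}.$$
The negative values of the right side sum to at least $-2n^2$. So if $o\ge3n$, then (9) gives $s(v)\ge3n-8n^2/d>0$.

If $o<3n$, then $d\ge14n-o>11n$. The sum of the right side over $j=1,\dots,d$ is
$$-n(2n-1)+n(d-8n)-\tbinom n2\ \ge\ nd-\tfrac{21}2n^2.$$
Therefore
$$s(v)\ge o+4n-\frac{42n^2}{14n-o}=n+o-\frac{3no}{14n-o}\ge n.$$
This proves Claim B.

If $k=0$, then (8) and Claim B give $\sum s(v)>7n^2$, while (11) gives $\sum s(v)\le4n^2+4n$. This is impossible for $n\ge2$. So $k\ge1$.

### Step 4: a linear part with small boundary

For $M\in\mathcal M$, put
$$\kappa(M)=\sum_{v\in U_M}\min\{3n,\ |N[v]\setminus U_{M^*}|\}.$$
Let $m(v)$ be the number of $M\in\mathcal M$ with $v\in U_M$. For each covered vertex, bound one of its terms by Claim A and the others by $3n$. Since $s\ge0$ at uncovered vertices,
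$$\sum_{M\in\mathcal M}\kappa(M)\le\sum_{v\in U}s(v)+3n\sum_{v\in U}(m(v)-1)_+.$$

If $k=1$, then $k_0=1$, and the right side is at most $12n^2$ by (11).

If $k\ge2$, choose $\xi\in\mathbb R^n$ so that the vectors $M^T\xi$, for $M\in\mathcal M$, are distinct. Apply Lemma 10 to these vectors, with $x_v=\xi\cdot f_v$. It gives $\sum(m(v)-1)_+\le n(k-1)-1$. So the right side is at most $12n^2+11n^2(k-1)+n\le12n^2k$.

In both cases the average of $\kappa$ is at most $12n^2$. Hence some $M\in\mathcal M$ satisfies
$$\kappa(M)+\kappa(M^*)\le24n^2.\tag{12}$$

Suppose $M=M^*$. Then $|U_M|>4n$ and $c(U_M)=\kappa(M)\le12n^2$. Minimality of $U$ gives $U_M=U$. Since $M$ is skew-symmetric, $f$ is then trivial, a contradiction. So $M\ne M^*$.

### Step 5: the piece

Let $Z_1$ be the set of vertices that contribute a term equal to $3n$ to $\kappa(M)$ or to $\kappa(M^*)$. By (12), $|Z_1|\le8n$. Put
$$A=U_M\setminus Z_1,\qquad B=U_{M^*}\setminus Z_1,\qquad X=A\cup B.$$

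*The set $X$ is nonempty.* The two sums in (12) have more than $8n$ terms together, so some term is less than $3n$. One of $U_M,U_{M^*}$ therefore has more than $11n>|Z_1|$ vertices.

*The sets $A$ and $B$ are disjoint.* If $v\in A\cap B$, more than $14n-6n$ vertices of $N[v]$ lie in $U_M\cap U_{M^*}$. This contradicts (6).

Let $Z_2$ be the set of vertices of $H$ outside $U_M\cup U_{M^*}$ with at least $3n$ neighbours in $X$. Put $Z=Z_1\cup Z_2$. Let $F$ be the set of edges of $H-Z$ that meet $X$ but do not join $A$ to $B$. Then $X$ is a union of bipartite components of $H-Z-F$.

For $v\in A$, put $b(v)=|N[v]\setminus U_{M^*}|$. For $v\in B$, put $b(v)=|N[v]\setminus U_M|$. Each $b(v)$ is less than $3n$. It counts $v$ itself, every neighbour of $v$ along an edge of $F$, and every neighbour of $v$ in $Z_2$.

It follows that vertices of $X$ lie on fewer than $3n$ edges of $F$. The same holds for the other vertices, by the definition of $Z_2$. Moreover,
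$$3n|Z|+|F|+|X|\le3n|Z_1|+\sum_{v\in X}b(v)\le\kappa(M)+\kappa(M^*)\le24n^2.$$
So $(X,Z,F)$ is a $(3n,8n)$-piece.

Finally, the flex equation at the loop of $v\in X$ gives $p_v^T(M+M^T)p_v=0$, and $M+M^T\ne0$. Any $\binom{n+1}2$ of the matrices $p_vp_v^T$ span the space of symmetric matrices. Hence $|X|<\binom{n+1}2$. ∎

## 6. Proofs of Theorems 1–3

Put $n=\rho(G)+1$. By (2), $2\le n\le\operatorname{mlt}(G)+1$. By Theorem 4, every nonempty induced subgraph $H$ of $G$ has one of the following:

1. a vertex $v$ with $|N_H[v]|\le14n$;
2. a $(3n,8n)$-piece $(X,Z,F)$ with $|X|<\binom{n+1}2$.

**Proof of Theorem 1.** Take a generic $P$ with $14n=2\cdot3n+8n$ columns. Apply (3) in the first case and Lemma 7 in the second. In each case $H$ has a vertex at which every stress has zero diagonal entry. So $\mu(G)\le14n$. The remaining assertions are (2) and the results of Section 2. ∎

**Proof of Theorem 2.** In the second case, take $v$ in the larger side of a bipartition of $X$. Then
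$$|N_H[v]|\le\tfrac12|X|+|Z|+3n\le\tfrac14n(n+1)+11n.$$
Both this quantity and $14n$ are at most $(n+23)^2/4$. Thus $\operatorname{dg}(G)+1\le(\operatorname{mlt}(G)+24)^2/4$.

For sharpness, let $k\ge3$ and $a=\lfloor k(k+1)/4\rfloor$. By (1), $\operatorname{mlt}(K_{a,a})\le k$ and $\operatorname{gcr}(K_{a,a})\ge a$. ∎

**Proof of Theorem 3.** Lemma 7 gives $\operatorname{mlt}(G)\le\mu(G)\le3t(G)$.

In the first case above, $(\{v\},\,N_H[v]\setminus\{v\},\,\emptyset)$ is a $(14n,14n)$-piece. In the second case, the $(3n,8n)$-piece is also a $(14n,14n)$-piece. So $t(G)\le14n\le14(\operatorname{mlt}(G)+1)$. ∎

The constants have not been optimized. We do not claim that $\mu=\operatorname{mlt}$ in general, and these results do not settle the complexity of computing mlt exactly.
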